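\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathscr I}

\begin{document}

\title{Irreducible $(0,1)$-matrices of maximum spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Weng found the maximum spectral radius of a $(0,1)$-matrix with $e$ ones. We solve, for all $n$ and $e$, the finer problem in which the matrix is irreducible of prescribed order $n$: every extremal matrix has one of three explicit forms. This answers the Brualdi--Solheid question for digraphs with loops allowed, and it implies the theorem of Cheng and Weng. The method also proves a recent conjecture of Klech.
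\end{abstract}

{\bf keywords}: $(0,1)$-matrices, spectral radius, strongly connected digraphs

\section{Introduction}

\subsection{Spectral radius of an irreducible $(0,1)$-matrix}

We write $\rho(A)$ for the spectral radius of $A$, $J_s$ for the all-one matrix of order $s$, and $\one$ for an all-one column. A $(0,1)$-matrix is identified with its digraph, so irreducible means strongly connected. Let $\I(n,e)$ be the set of irreducible $n\times n$ $(0,1)$-matrices with $e$ ones, and let $\mu(n,e)$ be the largest spectral radius in this set. Matrices attaining it are {\it extremal}. As $\I(n,n)$ consists of cycles, we assume $n<e\le n^2$ and write
\[
k=e-n=c(c-1)+t\quad(1\le t\le 2c),\qquad b=c-1,\qquad r_0=e-2n+1 .
\]

A {\it Ferrers matrix} $H$ is a $(0,1)$-matrix with nonincreasing rows and columns. Trailing zero rows and columns may be added or deleted freely. We denote its row sums by $h_i$, its column sums by $h'_j$ and its number of ones by $r$, and we put $\nu=\max(h_1,h_1')$. We also write $H=(h_1,h_2,\ldots)$, and call $H$ a {\it hook} if $h_2\le1$. Three Ferrers matrices with $r$ ones will be needed.
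\begin{itemize}
\item $S_r$ is the hook with $h_1=\lceil r/2\rceil$.
\item If $r=s^2+\tau$ with $0\le\tau\le2s$, then $P_r$ consists of $J_s$, together with $\lceil\tau/2\rceil$ ones in column $s+1$ and $\lfloor\tau/2\rfloor$ ones in row $s+1$.
\item If $r=s^2-4$ with $s\ge3$, then $Q_r$ is $J_s$ with its trailing $2\times2$ block replaced by zeros. Otherwise $Q_r=P_r$.
\end{itemize}
If $r=s^2-2$, then $Q_r$ is $J_s$ with two zeros in the last row. Placing these zeros instead on the diagonal or on the antidiagonal of the trailing $2\times2$ block gives the two {\it twins} of $Q_r$.

Call $H$ {\it admissible} if either $r=r_0$ and $r+\nu\le k$, or $r>r_0$ and $r+\nu\le k-1$. For such $H$ we define $A(H)\in\I(n,e)$ from the matrix
\[
\begin{pmatrix}1&\one^T\\ \one&H\end{pmatrix},
\]
whose first vertex is called $0$. If $r=r_0$, then $A(H)$ is this matrix, taken of order $n$. If $r>r_0$, we take it of order $k-r$ and add a directed cycle through $0$ and $L=r-r_0+1$ new vertices. The new vertices form the {\it tail}. The same construction applies to twins. Put
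\[
r_1=\begin{cases}b^2,&t\le3,\\ b^2+t-2,&t\ge4,\end{cases}
\]
and define
\[
V_{n,e}=A(S_{\max(r_0,0)}),\qquad D_{n,e}=A(Q_{r_0}),\qquad E_{n,e}=A(Q_{r_1}),
\]
each whenever the Ferrers matrix involved exists and is admissible. In $D_{n,e}$ and $E_{n,e}$ we allow $Q_r$ to be replaced by a twin, which does not change the spectral radius.
\bigskip

\noindent{\bf Theorem A.} Let $n<e\le n^2$ and let $A\in\I(n,e)$ be extremal. Then $A$ or $A^T$ is permutation similar to $V_{n,e}$, $D_{n,e}$ or $E_{n,e}$. Moreover, it is permutation similar to
\begin{enumerate}
\item[(i)] $V_{n,e}$, if $e\le2n-1$;
\item[(ii)] $D_{n,e}$, if $n=c+1$;
\item[(iii)] $E_{n,e}$, if $c\ge5$, $n\ge c+6$ and $e\ge2n+c+2$.
\end{enumerate}

Thus $\mu(n,e)$ is always the largest of at most three explicit numbers, and all three forms are needed. For example, $\rho(V_{6,13})=\rho(D_{6,13})=3$. The matrix $E_{6,13}$ is $J_3$ with a directed $4$-cycle attached at one vertex, so it is the extremal one.

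\subsection{Matrices with a prescribed number of ones}

Following Schwarz's work on rearrangements \cite{s64}, Brualdi and Hoffman \cite{bh85} and Friedland \cite{f85} studied the maximum spectral radius of a $(0,1)$-matrix with $e$ ones. Special cases were settled in \cite{bh85,f85,s03}. Cheng and Weng \cite[Conjecture C and Section 6.1]{cw} completed the solution by proving that $Q_e$ attains the maximum when $e=c^2+T$ and $2\le T\le2c$.

This is the theorem that we strengthen. Since $Q_e$ is irreducible of order $c+1$, it gives $\mu(n,e)$ for the smallest possible $n$, which is case (ii) above. Theorem A covers every $n$. It also has the following consequence, whose proof does not use the theorem of Cheng and Weng.
\bigskip

\noindent{\bf Corollary B.} Let $e=c^2+T$ with $2\le T\le2c$. Then $\mu(n,e)<\mu(c+1,e)$ for $c+2\le n\le e$. Up to permutation similarity, transposition and isolated vertices, the $(0,1)$-matrices with $e$ ones and maximum spectral radius are $Q_e$ and, if $T=2c-1$, its twins.
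\bigskip

For connected undirected graphs of given order and size, the problem was posed by Brualdi and Solheid in 1986 \cite{bs86}. Stevanovi\'c \cite{st26} recently solved it with computer assistance. The extremal graphs form two families, both with a dominating vertex, and we have borrowed their names $V$ and $D$. The family $E$ has no counterpart there.

Less was known for strongly connected digraphs. Lin and Shu \cite{ls12} treated loopless digraphs with $e=n+1$. Shan, Wang and He \cite{swh} treated special classes, among them {\it roses}, which are unions of directed cycles meeting only in one common vertex. Klech \cite[Conjecture 5.15]{k26} conjectured the maximum for $e=n+2$, both with and without loops. The two parts of that conjecture are the case $k=2$ of the next theorem. Let $\I_0(n,e)$ be the set of matrices in $\I(n,e)$ with zero trace.
\bigskip

\noindent{\bf Theorem C.} If $1\le k\le n-1$, the only extremal digraph in $\I(n,n+k)$ is the rose with a loop, $k-1$ cycles of length $2$ and a cycle of length $n-k+1$. If $1\le k\le n-2$, the only digraph of maximum spectral radius in $\I_0(n,n+k)$ is the rose with $k$ cycles of length $2$ and a cycle of length $n-k$.
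\bigskip

We use three ideas from earlier work. Moving ones towards large entries of a Perron vector goes back to \cite{s64,bh85,bs86}. Deleting a dominating vertex and comparing walk generating functions at one fixed argument is the framework of \cite{st26}. Cutting a Ferrers matrix at the side of the expected square, and counting the zeros inside that square, comes from \cite{cw}.

\subsection{Organization of the paper}

Section \ref{s2} collects standard facts. Section \ref{s3} reduces the problem to the matrices $A(H)$, and Section \ref{s4} develops the estimates used to compare them. Theorem A is proved in Section \ref{s5}. Corollary B and Theorem C are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We use the following parts of Perron--Frobenius theory, for right and for left vectors.

\begin{thm}[{\cite[Chapter 8]{hj}}]\label{pf}
Let $B$ be a nonnegative square matrix.
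\begin{enumerate}
\item[(i)] If $v$ is positive and $Bv\ge\lambda v$, then $\rho(B)\ge\lambda$. For irreducible $B$, equality holds only if $Bv=\lambda v$.
\item[(ii)] If $B$ is irreducible, it has a positive eigenvector for $\rho(B)$. Passing to a proper principal submatrix, or replacing a positive entry by zero, strictly decreases its spectral radius.
\end{enumerate}
\end{thm}

\begin{lem}\label{fill}
Let $\mathscr C$ be $\I(n,e)$ or a nonempty $\I_0(n,e)$. Let $B$ be an irreducible $(0,1)$-matrix of order $m\le n$ with fewer than $m+k$ ones, and with zero trace in the second case. Then some member of $\mathscr C$ has spectral radius larger than $\rho(B)$.
\end{lem}
\begin{proof}
If $m<n$, attach a cycle through one old vertex and $n-m$ new ones. There are now at most $e$ arcs. Add arcs until there are $e$, and apply Theorem \ref{pf}(ii).
\end{proof}

\begin{lem}[{cf. \cite[Section 6.1]{cw}}]\label{cubic}
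Let $2\le T\le2c$ and $a=\lfloor T/2\rfloor$. Then $\rho(P_{c^2+T})$ is the unique root larger than $c$ of $(\lambda-c)(\lambda^2-a)=a(T-a)$.
\end{lem}
\begin{proof}
Let $X$ be the sum of the first $c$ entries of the positive eigenvector, and let $\xi$ be its last entry. Then $(\lambda-c)X=(T-a)\xi$ and $\lambda^2\xi=a(X+\xi)$. This gives the equation, whose left side increases for $\lambda\ge c$.
\end{proof}

\section{The shape of an extremal matrix}\label{s3}

Moving a one within a row may destroy irreducibility. The proof below shows that, in an extremal matrix, this happens only along paths of vertices of in-degree and out-degree one. We call such vertices {\it thin}.

\begin{thm}\label{shape}
Let $A$ have the maximum spectral radius $\rho$ in $\mathscr C$, where $\mathscr C$ is $\I(n,e)$ or $\I_0(n,e)$ and $e>n$. Let $x$ be a positive eigenvector of $A$. Then there is $B\in\mathscr C$ with $B\one=A\one$ and $Bx=\rho x$ such that the following hold.
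\begin{enumerate}
\item[(i)] A vertex $0$ with $x_0=\max_ix_i$ is joined in both directions to every other vertex, with the possible exception of $L\ge2$ thin vertices which form a cycle with $0$.
\item[(ii)] If $\mathscr C=\I(n,e)$, then $B$ is permutation similar to $A(H)$ for an admissible $H$.
\end{enumerate}
\end{thm}

\begin{proof}
Label the vertices so that $1=x_0\ge x_1\ge\cdots\ge x_{n-1}$. Among all $B=(b_{ij})\in\mathscr C$ with $B\one=A\one$ and $Bx=\rho x$, choose one minimizing $\sum_{i,j}jb_{ij}$. Let $d_v$ be its row sums. All positions are called {\it allowed}, except the diagonal ones when $\mathscr C=\I_0(n,e)$. An arc $(i,j)$ is {\it misplaced} if $b_{il}=0$ for some allowed $(i,l)$ with $l<j$.

{\it Step 1. The head of a misplaced arc is thin.}
Replace $(i,j)$ by $(i,l)$ to obtain $B'$. Then $B'x\ge\rho x$, so $B'$ is reducible by Theorem \ref{pf}(i) and the choice of $B$. Let $K$ be a strong component of $B'$ that no arc leaves. Then $(i,j)$ is the only arc of $B$ leaving $K$. The principal submatrix of $B'$ on $K$ has spectral radius at least $\rho$, and it has
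\[
|K|+k-\sum_{v\notin K}(d_v-1)
\]
ones. By Lemma \ref{fill}, $d_v=1$ for all $v\notin K$. As $B$ is irreducible, the vertices outside $K$ form a path that starts at $j$ and leads back to $K$. So $j$ is thin.

{\it Step 2. Ears.}
The vertex $0$ is not thin, since $d_0\ge\rho>1$. By Step 1, the arc leaving a thin vertex ends at $0$ or at a thin vertex. Hence the thin vertices are the inner vertices of paths from non-thin vertices to $0$. We call these paths {\it ears}.

Suppose that two ears start at $v$ and have $L_1\ge L_2\ge1$ inner vertices. Move $i\ge1$ inner vertices from the second ear to the first. The result lies in $\mathscr C$ if $i<L_2$, and also if $i=L_2$ and $(v,0)$ is an allowed non-arc. Give each inner vertex at distance $j$ from $0$ the value $\rho^{-j}$, and keep $x$ elsewhere. The eigenvalue equations still hold, except that row $v$ gains
\[
(\rho^i-1)(\rho^{-L_2}-\rho^{-L_1-i})>0 .
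\]
By Theorem \ref{pf}(i), no such move within $\mathscr C$ is possible.

{\it Step 3. If $v$ is not thin and $(v,0)$ is allowed, then $(v,0)$ is an arc.}
Otherwise all arcs leaving $v$ are misplaced, so they start ears. By Step 2 there is only one, say $(v,u)$. Then $v\ne0$ and $x_v=x_u/\rho$, so $u<v$. Take any arc $(i,v)$. Then $i\ne v$ and $i$ is not thin, so $(i,u)$ is an allowed non-arc. Thus $(i,v)$ is misplaced, contrary to Step 1.

{\it Step 4. All ears start at $0$, and $(0,j)$ is an arc for every non-thin $j\neq0$.}
If there is no thin vertex, then no arc is misplaced. An in-neighbour of $n-1$ then has ones in all allowed positions of its row. Since $x_0$ is largest, the eigenvalue equations force the same for row $0$.

Suppose there is a thin vertex. Let $z$ be a positive left eigenvector, and let $v\ne0$ be non-thin. Consider $B$, or $B+I$ in the zero trace case. Its column $v$ has ones only in non-thin rows, while its column $0$ has ones in all non-thin rows and in a thin row. Hence $z_0>z_v$. If $(v,j)$ is an arc with $j\ne0$ and $(0,j)$ is not, replace the former by the latter. The path $v\to0\to j$ preserves irreducibility, and the spectral radius increases by Theorem \ref{pf}(i). This contradiction proves the claim.

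By Step 2, at most one ear has two or more inner vertices, which proves (i). For (ii), the arcs leaving a non-thin $v\ne0$ have non-thin heads, so they are not misplaced. They therefore go to the first $d_v$ vertices. It follows that $d_v$ is nonincreasing along the non-thin vertices $v\neq 0$. Listing the non-thin vertices first and the tail last gives $A(H)$.
\end{proof}

The next lemma lets us return from $B$ to $A$.

\begin{lem}\label{rigid}
Let $H$ be admissible, with $H$ or $H^T$ equal to $S_r$ or $Q_r$, and with $h_1=h_1'$ if $r>r_0$. Let $x$ be a positive eigenvector of $B=A(H)$, and let $\rho=\rho(B)$. Suppose that $A\in\I(n,e)$ satisfies $A\one=B\one$ and $Ax=\rho x$. Then $A$ is permutation similar to $B$, or else $H=Q_r^T$ and $A$ is permutation similar to $A(\widetilde H)$ for a twin $\widetilde H$ of $Q_r$.
\end{lem}

\begin{proof}
Let $x_0=1$. If a row of $B$ with $d$ ones selects $d$ largest entries of $x$, then so does the same row of $A$. This applies to the rows $i\ge1$ outside the tail, and to row $0$ if there is no tail.

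Suppose there is a tail $u_1,\ldots,u_L$, so that $x_{u_i}=\rho^{i-L-1}$. Since $h_1=h_1'$, the rows $i\ge1$ outside the tail select only entries larger than $1/\rho$. The vertices of value $1/\rho$ have a single arc, which goes to $0$. After relabelling these vertices, $A$ contains the path $u_1\to\cdots\to u_L\to0$. By irreducibility, row $0$ of $A$ selects $u_1$ and all vertices of value $1/\rho$ other than $u_L$. Its remaining ones must select the largest entries. So $A$ and $B$ agree in row $0$ and on the tail.

Partition the vertices outside the tail into {\it levels} on which $x$ is constant. Vertices in one level have equal rows in $B$. A row of $A$ can differ from that of $B$ only if the latter {\it splits} a level, that is, selects a proper nonempty part of it. Row $i$ splits no level if $h_i$ is a column sum of $H$. Hence $A=B$ if $H$ is symmetric.

Otherwise $H$ or $H^T$ is $S_r$ with $r$ even, or $P_{s^2+\tau}$ with $\tau$ odd. So $H$ is a symmetric Ferrers matrix plus a single one, in position $(i,j)$ say, and only rows $i$ and $j$ can split a level. If $i$ and $j$ are in different levels, inspection of these shapes shows that exactly one of the two rows splits a level, namely the level of the other vertex. A permutation of that level takes $A$ to $B$. The vertices $i$ and $j$ are in the same level only when $r=s^2-2$ and $H=Q_r^T$. Then each of rows $s-1$ and $s$ selects one vertex of the level $\{s-1,s\}$. The four choices give $B$, up to relabelling, and the two twins, all with eigenvector $x$.
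\end{proof}

\section{Comparison via walk sums}\label{s4}

In this section and the next we fix $n$ and $e$, and put
\[
\rho=\mu(n,e),\qquad \theta=\rho-c,\qquad \phi=\rho-b=1+\theta,
\]
\[
\delta=k-\rho(\rho-1)=t-\theta(\rho+b),\qquad
f(T)=\lfloor T/2\rfloor\bigl(\lceil T/2\rceil+\theta\bigr).
\]

\subsection{The basic comparison}

An admissible $H$ has $\rho(H)<\rho$. We may therefore define
\[
W_j=\one^TH^j\one,\qquad w=w(H)=\sum_{j\ge1}W_j\rho^{-j},\qquad g=r-w,\qquad \eta=\rho^{r_0-r}.
\]
These numbers are unchanged by transposition. Let $y=(\rho I-H)^{-1}\one$ and $Y(j)=y_1+\cdots+y_j$. Then
\begin{equation}\label{ey}
\rho y_i=1+Y(h_i),\qquad w=\sum_iY(h_i),
\end{equation}
so $y$ is positive and nonincreasing. We call $H$ {\it extremal} if $A(H)$ is. Such an $H$ exists by Theorem \ref{shape}.

\begin{lem}\label{comp}
If $H$ is admissible, then $\delta\le g+1-\eta$, with equality if and only if $H$ is extremal. Moreover $1+Y(\nu)\le\rho$, so $y_j\le1$ for all $j$ and $g=\sum_jh_j'(1-y_j)\ge0$.
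\end{lem}
\begin{proof}
Let $x$ equal $1$ at the vertex $0$, $y$ on $H$, and $\rho^{-L},\ldots,\rho^{-1}$ along the tail. Then $A(H)x-\rho x$ vanishes except at $0$, where it equals
\[
1+\frac{k-r-1+\eta+w}{\rho}-\rho=\frac{\delta-(g+1-\eta)}{\rho}.
\]
Multiplying by a positive left eigenvector shows that this number has the sign of $\rho(A(H))-\rho$. In particular $1+Y(\nu)\le(A(H)x)_0\le\rho$.
\end{proof}

So an extremal $H$ has $g\le\delta$, and it maximizes $w$ among admissible matrices with $r$ ones. Every Ferrers matrix with the same $r$ and no larger $\nu$ is such a matrix.

\begin{lem}\label{theta}
We have $0<\theta\le1$ and $\theta\rho^2>f(t)$. If $c\ge4$, then $\delta<(\rho+1)/2$.
\end{lem}
\begin{proof}
Lemma \ref{comp} gives $\delta\ge0$, so $\theta\le1$. Since $k\le n(n-1)$, we have $n\ge c+1$. Apply Lemma \ref{fill} to $J_c$ and, if $t\ge2$, to $P_{c^2+t}$. With Lemma \ref{cubic} this gives $\theta>0$ and $\theta\rho^2>f(t)$. Hence
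\[
(t+\theta)^2\le4f(t)+\phi^2<4\theta\rho^2+\phi^2 .
\]
Let $c\ge4$ and $M=\rho(\frac12+2\theta)+\frac12-\theta^2$. Then
\begin{align*}
M^2-4\theta\rho^2&\ge\rho^2(2\theta-\tfrac12)^2+\rho(\tfrac12+2\theta)(1-2\theta^2)\\
&\ge\rho(11\theta^2-6\theta+\tfrac32)\ge44\theta^2-24\theta+6>\phi^2 .
\end{align*}
So $t+\theta<M$, which is the inequality $\delta<(\rho+1)/2$.
\end{proof}

\begin{lem}\label{tail}
Let $H$ be extremal with $r>r_0$. If $H^-$ is admissible with $r-1$ ones, then $w-w(H^-)>1$. If also $H^+$ is admissible with $r+1$ ones, then $w(H^+)-w<w-w(H^-)$. Moreover $r\notin\{1,2\}$.
\end{lem}
\begin{proof}
Lemma \ref{comp} gives $w-w(H^-)\ge1+(\rho-1)\eta$ and $w(H^+)-w\le1+(1-1/\rho)\eta$. If $r\in\{1,2\}$, then $k\ge3$ and so $\rho>2$. Deleting the last one of $H$ then lowers $w$ by $1/(\rho-1)<1$, a contradiction.
\end{proof}

\subsection{Upper bounds for the walk sum}

Put $N(H)=W_2-r=\sum_jh_jh_j'-r$ and
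\[
G(x)=x-\frac{x}{\rho-\sqrt x}\qquad(0\le x<\rho^2).
\]
Expanding in powers of $\sqrt x$ shows that $G$ is concave. The first part of the next lemma uses a row sum count like the one behind Hong's bound \cite{h88}.

\begin{lem}\label{walk}
Every Ferrers matrix satisfies $N(H)\le\nu(r-\nu)$, with equality for hooks. If $H$ is admissible, then the following hold.
\begin{enumerate}
\item[(i)] $w\le\dfrac{r\rho+N(H)}{\rho^2-\rho-(r-\nu)}$, with equality for hooks. The denominator is positive.
\item[(ii)] If $\nu<\rho$, then $w\le r/(\rho-\nu)$.
\item[(iii)] If $\nu\ge g$, then $g\ge G(r)$.
\end{enumerate}
\end{lem}
\begin{proof}
Transpose so that $h_1'=\nu$. The $i$-th entry of $H^2\one-H\one$ is $\sum_{j\le h_i}(h_j-1)$. It vanishes for $i>\nu$. For $i\le\nu$ it is at most $r-\nu$, with equality for hooks. This gives the bound on $N(H)$, and also $W_{j+2}\le W_{j+1}+(r-\nu)W_j$ for $j\ge1$. Summing with weights $\rho^{-j}$ gives (i). The denominator is positive because $r\le\nu^2$ and $r+\nu\le c(c+1)$ imply $r-\nu\le c(c-1)$. They also imply $r\le c^2$.

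Part (ii) follows from $W_{j+1}\le\nu W_j$. For (iii), put $s=\sqrt r\le\nu$. By (i) and $g\le\nu$,
\[
w(\rho^2-\rho-r)\le r\rho+\nu(g-\nu)\le r\rho+s(g-s).
\]
Substituting $g=r-w$ gives $w(\rho-s)(\rho+s-1)\le r(\rho+s-1)$, as required.
\end{proof}

Solving (\ref{ey}) directly gives $w(J_s)=s^2/(\rho-s)$ and
\begin{equation}\label{small}
\begin{gathered}
w(Q_6)=\frac{6\rho^2+2\rho-3}{\rho^3-2\rho^2-\rho+1},\\
w(Q_7)=\frac{7\rho+3}{\rho^2-2\rho-1},\qquad
w(Q_8)=\frac{8\rho+6}{\rho^2-2\rho-2},
\end{gathered}
\end{equation}
with positive denominators, whenever these matrices are admissible.

\begin{lem}\label{few}
Let $H$ be extremal with $r\le\max(8,\rho+1)$. Then $H$ or $H^T$ is $S_r$ or $Q_r$, and neither of them is $S_6$.
\end{lem}
\begin{proof}
We may assume $r\ge1$. Put $\alpha_r=\lfloor(r-1)/2\rfloor$ and $N_r=\alpha_r(r-\alpha_r)$. If $S_r$ is admissible, then
\[
w\ge\omega:=w(S_r)=\frac{r\rho+N_r}{\rho^2-\rho-\alpha_r},
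\]
and Lemma \ref{walk}(i) gives
\begin{equation}\label{hook}
N(H)+\omega(r-\nu)\ge N_r+\omega\alpha_r .
\end{equation}
If $H$ is a hook, then $r-\nu\le\alpha_r$ and $N(H)\le N_r$, and $S_r$ is admissible. So (\ref{hook}) forces $H$ or $H^T$ to be $S_r$. By (\ref{small}), $w(Q_6)$ exceeds $w(S_6)=(6\rho+8)/(\rho^2-\rho-2)$, which excludes $S_6$.

Now suppose that $H$ is not a hook, and is neither $Q_r$ nor $Q_r^T$. For $r\le8$ the possibilities up to transposition are the following.
\[
\begin{array}{c|l|l}
r&H&N(H)\\ \hline
5&(3,2)&5\\
6&(4,2),\ (3,3)&6,\ 6\\
7&(5,2),\ (4,3),\ (4,2,1)&7,\ 7,\ 10\\
8&(6,2),\ (5,3),\ (4,4)&8,\ 8,\ 8\\
8&(5,2,1),\ (4,3,1),\ (4,2,2),\ (4,2,1,1)&12,\ 12,\ 12,\ 14
\end{array}
\]
For $(3,3)$ we have $w=6/(\rho-2)<w(Q_6)$. The others with $r\le7$ have $r-\nu\le\alpha_r$ and $N(H)<N_r$, contrary to (\ref{hook}). For $r=8$, Lemma \ref{walk}(i) gives $w\le(8\rho+14)/(\rho^2-\rho-4)<w(Q_8)$.

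Let $9\le r\le\rho+1$. Then $c\ge7$ and $2r<k$, so $S_r$ is admissible. Also $\omega<2$, because $\rho\ge8$ gives
\[
r\rho+N_r+2\alpha_r\le\rho(\rho+1)+\tfrac14(\rho+1)^2+\rho<2\rho(\rho-1).
\]
Let the first row and column of $H$ contain $m$ ones in total. Deleting them leaves a Ferrers matrix $H^*$ with $q=r-m\ge1$ ones. Since $r\ge9$ and $H\ne J_3$, we have $m\ge6$. From $W_2=\sum_jh_jh_j'$ we get
\[
N(H)\le\nu(m-\nu)+2q+N(H^*)\le N_m+2q+\lfloor q^2/4\rfloor .
\]
Also $r-\nu\le\alpha_m+q$. For odd $j$ we have $4N_j=j^2-1$ and $4(N_j+2\alpha_j)=j^2+4j-5$. For even $j$ the values are $j^2-4$ and $j^2+4j-12$. Therefore
\begin{align*}
4\bigl(N_r-N(H)\bigr)&\ge q(2m-8)-3>0,\\
4\bigl(N_r+2\alpha_r-N(H)-2(r-\nu)\bigr)&\ge
\begin{cases}q(2m-12)-6,&m,q\text{ odd},\\ q(2m-12),&\text{otherwise.}\end{cases}
\end{align*}
The last expression is nonnegative, since $(m,q)\ne(7,1)$. As $0<\omega<2$, these two inequalities contradict (\ref{hook}).
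\end{proof}

\section{The proof of Theorem A}\label{s5}

Throughout this section $H$ is extremal.

\subsection{The case $r<b^2$}

\begin{prop}\label{light}
If $r<b^2$, then $r=\max(r_0,0)$, and $H$ or $H^T$ is $S_r$ or $Q_r$. If in addition $c\ge5$, then $r\le\rho+1$.
\end{prop}
\begin{proof}
We may assume $r\ge1$, so $c\ge3$. Note that $J_b$ is admissible. We first show that
\begin{equation}\label{top}
g<G(b^2-1)\qquad\text{if $c\ge5$, or if $c=4$ and $r>r_0$.}
\end{equation}
Lemma \ref{comp}, applied to $H$ and $J_b$, gives $g<G(b^2)+\eta$. Put $\psi=\phi+1/(2b)$, so that $\psi\le\rho-\sqrt{b^2-1}$. Then
\[
G(b^2-1)\ge(b^2-1)\Bigl(1-\frac1\psi\Bigr)=G(b^2)-1+\frac{b/2+\phi}{\phi\psi}.
\]
The last fraction increases with $b$ and decreases with $\phi$.

Let $b\ge4$. If $\phi\le6/5$, the fraction exceeds $2\ge1+\eta$, and (\ref{top}) follows. If $\phi>6/5$, the middle expression exceeds $7/2$ for $b=4$, and exceeds $(b^2-1)/6$ for $b\ge5$. So it exceeds $(b+3)/2\ge(\rho+1)/2>g$.

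Let $b=3$ and $r>r_0$, so that $\eta<1/4$. If $\phi\le5/4$, the fraction exceeds $5/4>1+\eta$. If $\phi>5/4$, the middle expression exceeds $40/17$, while $g=\delta-1+\eta<9/4$. This proves (\ref{top}).

Suppose that $r>r_0$. Then $r\ge3$ by Lemma \ref{tail}. If $r=3$, then $H=S_3$ by Lemma \ref{few}, and
\[
w(J_2)-w=\frac{\rho^2}{(\rho-2)(\rho^2-\rho-1)}>\frac{\rho(\rho+1)}{(\rho-1)(\rho^2-\rho-1)}=w-w(S_2),
\]
contrary to Lemma \ref{tail}. So $r\ge4$ and $c\ge4$. Lemma \ref{theta} now gives $g=\delta-1+\eta<\rho/2$.

Delete a corner one of $H$ to get $H^-$. If $\nu<\rho$, counting the walks through the deleted arc gives
\[
w-w(H^-)\le\frac{\rho}{(\rho-h_1)(\rho-h_1')}.
\]
The right side is at most $1$ if $\nu\le\rho/2$. It is also at most $1$ if $r\le\rho-2$, because $h_1+h_1'\le r+1$ makes the denominator at least $(\rho-1)(\rho-r)$. Hence Lemma \ref{tail} gives $\nu>\rho/2>g$ and $r\ge r_*:=\max(4,\rho-2)$.

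For $\rho\le6$ we have $G(r_*)=4-4/(\rho-2)\ge\rho/2$. For $\rho\ge6$ we have $\rho-\sqrt{r_*}\ge4$, so $G(r_*)\ge3r_*/4\ge\rho/2$. Thus $G$ exceeds $g$ at both ends of $[r_*,b^2-1]$. By concavity $G(r)>g$, contrary to Lemma \ref{walk}(iii). Therefore $r=r_0$.

Suppose that $c\ge5$ and $r>\rho+1$. Recall that $g<(\rho+1)/2$. If $\nu<g$, then $\rho-\nu>2$, and Lemma \ref{walk}(ii) gives $g>r/2$, a contradiction. So $g\ge G(r)$. But $\rho-\sqrt{\rho+1}\ge2$ gives $G(\rho+1)\ge(\rho+1)/2>g$. Together with (\ref{top}) and concavity, this is again a contradiction.

Hence $r\le\rho+1$ if $c\ge5$. If $c\le4$, then $r\le8$. In both cases Lemma \ref{few} applies.
\end{proof}

\subsection{The case $r\ge b^2$}

Write $r=b^2+\tau$ and $\Omega=\phi w-r$.

\begin{prop}\label{heavy}
If $r\ge b^2$, then $H$ or $H^T$ is $Q_r$.
\end{prop}
\begin{proof}
If $\nu\le b$, then $H=J_b$. If $\tau>2b$, then $r+\nu\le c(c+1)$ forces $H=J_c$. So assume $\tau\le2b$ and $\nu=c+u$ with $u\ge0$. Admissibility gives
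\begin{equation}\label{room}
\tau+u+1\le t\le2c .
\end{equation}

{\it Step 1. Identities.}
Since $r<c^2$, we have $h_j,h_j'\le b$ for $j>b$. Let $\mathcal Z$ be the set of zero positions in the leading $b\times b$ block, and put
\[
Z=|\mathcal Z|,\quad R=\sum_{j>b}h_j,\quad R'=\sum_{j>b}h_j',\quad s=h_c,\quad s'=h_c' .
\]
Then $\tau=R+R'-Z$. Evaluating $w_1=\sum_{i\le b}Y(h_i)$ first by (\ref{ey}) and then by columns gives
\[
w_1=\rho Y(b)-b=bY(b)+\sum_{j>b}h_j'y_j-\sum_{(i,j)\in\mathcal Z}y_j .
\]
Multiply by $\rho$, and use (\ref{ey}) and $w=w_1+\sum_{j>b}Y(h_j)$. The result is
\begin{equation}\label{omega}
\Omega=\sum_{j>b}(h_j'+\phi)Y(h_j)-R-\sum_{(i,j)\in\mathcal Z}Y(h_j).
\end{equation}
Define
\[
p=\frac{\rho+c+w}{\rho^2},\qquad \bar p=p+\frac u{\rho^2},\qquad
\zeta=\phi p-1=\frac{\phi+\tau+\Omega}{\rho^2},
\]
\[
F(j)=j\bigl((\tau-j+\phi)p-1\bigr)=j\bigl((\tau-j)p+\zeta\bigr).
\]
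By (\ref{ey}), $\bar p=(1+Y(\nu))/\rho$. So $y_j\le\bar p\le1$, and $\zeta\le\theta p\le p$.

If $u=0$ and $s\le s'$, then $y_j=p$ for $j\le s'$, and (\ref{omega}) becomes
\begin{equation}\label{box}
\Omega=F(s)-\Lambda,\qquad \Lambda=\sum_{(i,j)\in\mathcal Z}\bigl(Y(h_j)-Y(s)\bigr)\ge0 .
\end{equation}

These identities do not use extremality. Regard $\Omega-F(j)$ as an affine function $\ell_j(w)$ of $w$, and let $a=\lfloor\tau/2\rfloor$. The matrix $P_r$ is admissible, and $\ell_a(w(P_r))=0$. This follows from (\ref{box}), or from the value of $w(J_b)$ if $\tau=0$. Since $\ell_a(0)<0$, the function $\ell_a$ is increasing. Also $\ell_a(r/\phi)\le0$. Therefore $w\ge w(P_r)\ge r/\phi$, and
\begin{equation}\label{low}
\Omega\ge0,\qquad \zeta>0,\qquad \Omega\ge F(a).
\end{equation}
Finally,
\begin{equation}\label{diff}
F(j)-F(a)=(j-a)\bigl((\tau-j-a)p+\zeta\bigr).
\end{equation}
For an integer $j$, this equals $\zeta$ if $\tau=2j-1$, and is at most $0$ otherwise.

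{\it Step 2. We have $u=0$.}
Suppose $u\ge1$. If $c\le3$, then Lemma \ref{few} and $r+\nu\le c(c+1)$ leave only $c=3$ and $H=S_7$. In that case Lemma \ref{comp} gives
\[
\rho^2-\rho\le5+\frac{7\rho+12}{\rho^2-\rho-3},
\]
so $\rho<15/4$. Then $2\rho^2-7\rho-3<0$, which by (\ref{small}) means $w(Q_7)>w(S_7)$. Hence $c\ge4$ and $\rho^2>16$.

Transpose so that $h_1'=\nu$. Then $R\ge s+u$. For $1\le l\le s$ put
\[
\gamma_l=\sum_{j>b,\ h_j\ge l}(h_j'+\phi)-Z .
\]
These numbers are nonincreasing. Let $\sigma$ be the number of positive ones. Since $h_j\ge s$ for $j\le b$, (\ref{omega}) gives
\[
\Omega\le\sum_{l\le s}\gamma_ly_l-R\le\bar p\sum_{l\le\sigma}\gamma_l-R .
\]
So $\sigma\ge1$ by (\ref{low}). Now $\sum_{l\le\sigma}\gamma_l\le\sigma(\tau-R)+\phi R$, while $R\ge\sigma+u$ and $1+(\sigma-\phi)\bar p\ge0$. Hence
\begin{equation}\label{up}
\Omega\le\sigma\tau\bar p-(\sigma+u)\bigl(1+(\sigma-\phi)\bar p\bigr)=F(\sigma)-u\kappa,
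\end{equation}
where
\[
\kappa=1+(\sigma-\phi)\bar p-\frac{\sigma(\tau-\sigma+\phi)}{\rho^2}.
\]
By (\ref{low}) and (\ref{diff}), we have a contradiction if $\tau\ne2\sigma-1$ and $\kappa>0$, or if $\tau=2\sigma-1$ and $u\kappa>\zeta$.

{\it Case $\sigma\ge2$.} Over the integers, $j(\tau-j+\phi)$ is largest at $j=a+1$. So (\ref{low}) gives
\[
\rho^2\zeta\ge\phi+\tau+F(a)\ge(a+1)(\tau-a+\phi)p>\sigma(\tau-\sigma+\phi)p .
\]
Therefore
\[
\kappa>1+(\sigma-\phi)p-\zeta/p=\sigma p-\zeta-\zeta/p ,
\]
and the middle expression is nonnegative. Since $\zeta\le2p-1$, we have $2\zeta+\zeta/p\le4p-1/p\le3p$. Thus $\kappa>\zeta$ if $\sigma\ge3$. There remains $(\sigma,\tau)=(2,3)$. Here $\Omega\le F(2)\le4$, so $\zeta\le9/\rho^2<1-6/\rho^2\le\kappa$.

{\it Case $\sigma=1$, $\tau\ge4$.} By (\ref{room}), $u+\tau+2\theta<2\rho$, so $u(\tau+2\theta)<\rho^2$. Also $2\theta p\le\phi p=1+\zeta$. Thus (\ref{up}) gives
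\[
\Omega\le(\tau+2\theta)\bar p-2<\tau p+\zeta\le F(2)\le F(a),
\]
contrary to (\ref{low}).

{\it Case $\sigma=1$, $\tau\le3$.} Here $\Omega\le\tau$ by (\ref{up}). With (\ref{room}) this gives
\begin{equation}\label{pbar}
\rho^2(\phi\bar p-1)=\phi(1+u)+\tau+\Omega\le4c .
\end{equation}
Hence $\phi(1-\theta\bar p)\ge1-4c\theta/\rho^2=(c-\theta)^2/\rho^2\ge9/\rho^2$, and so $\rho^2\kappa\ge\frac92-\tau-\theta>0$. There remains $\tau=1$. Then $\rho^2\zeta\le4$ and $\rho^2\kappa\ge5/2$, so $u\kappa>\zeta$ if $u\ge2$. If $u=1$, the equality in (\ref{pbar}) gives $\phi\bar p\le1+(4+2\theta)/\rho^2\le5/4$. Then $\theta\bar p\le5/8$, and $\kappa\ge3/8-2/\rho^2>4/\rho^2\ge\zeta$.

{\it Step 3. Identification of $H$.}
Now $u=0$. Transpose so that $s\le s'$. Since $h_1=c>s$, we have $y_c<y_1\le1$ and so $0<g\le\delta$. Hence $\theta<1$ and $\zeta<p$. By (\ref{box})--(\ref{diff}), we have $\Lambda\le\zeta$, and either $s=a$ or $\tau=2s-1$. Recall that $Z=s+s'-\tau$.

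If $Z=0$, then $s=a$ and $H=P_r$. Suppose $Q_r\ne P_r$, so that $\tau=2b-3$. Applying (\ref{box}) to $Q_r$ gives $\ell_{a+1}(w(Q_r))=0$, and $\ell_{a+1}$ is increasing because $\ell_{a+1}(0)<0$. But $\ell_{a+1}(w)=-\zeta<0$, so $w<w(Q_r)$, a contradiction. Thus $H=Q_r$.

Let $Z\ge1$. Then $(b,b)\in\mathcal Z$ and $s'\le b-1$. Suppose $s'>s$. Then $\mathcal Z$ contains a position $(i,j)$ with $h_j>s$: take $(b,b)$ if $h_b>s$, and $(b,s+1)$ otherwise. So $\Lambda\ge y_{s+1}=p>\zeta$, which is impossible. Therefore $s'=s$, $\tau=2s-1$ and $Z=1$. If $s=b-1$, then $H=Q_r$.

Suppose finally that $s\le b-2$. Then $h_b=b-1>s$ and $h_{s+1}=b$, so
\[
\Lambda\ge y_{s+1}=p-y_c/\rho>p(1-1/\rho).
\]
On the other hand $\rho^2\zeta\le2s+1+F(s)$, and $2p\ge\phi p>1$. This gives
\[
(\rho^2-s)\zeta<(s+1)(s+2)p\le b(b-1)p .
\]
Since $\rho^2-s>\rho b$, we get $\zeta<p(b-1)/\rho<\Lambda$, a contradiction.
\end{proof}

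It remains to determine $r$. For $\tau$ of either sign, multiplying $\delta=g+1-\eta$ by $\phi$ gives
\begin{equation}\label{main}
\theta\rho^2=\phi(t-\tau-1+\eta)+\tau+\Omega .
\end{equation}
Let $0\le\tau\le2b$. Put $\epsilon=0$ if $Q_r=P_r$, and $\epsilon=1$ otherwise. The proof above shows that $\Omega=F(a)+\epsilon\zeta\le f(\tau)+\epsilon\theta$. Since $f(\tau+2)=f(\tau)+\tau+\phi$, we obtain
\begin{equation}\label{mainb}
\theta\rho^2\le f(\tau+2)+\phi(t-\tau-2+\eta)+\epsilon\theta .
\end{equation}
Put $\Delta_j=f(j)-f(j-1)-\phi$, so that
\[
\Delta_3,\Delta_4,\Delta_5,\Delta_6,\Delta_7,\Delta_8,\ldots=-\theta,\ 1,\ 1-\theta,\ 2,\ 2-\theta,\ 3,\ldots .
\]
If $\tau\le t-3$, then (\ref{mainb}) and $\theta\rho^2>f(t)$ give
\begin{equation}\label{sum}
\sum_{j=\tau+3}^t\Delta_j<\phi\eta+\epsilon\theta .
\end{equation}

\begin{prop}\label{long}
If $r\ge b^2$ and $r>r_0$, then $r=r_1$.
\end{prop}
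\begin{proof}
Since $r+\nu\le k-1$, we have $\tau=0$ or $\tau\le t-2$. If $c=1$, then $r=0=r_1$. If $c=2$, then Lemma \ref{tail} leaves only $r=3$ and $t=4$, so $r=r_1$. Let $c\ge3$.

First we exclude $\tau=1$. If $b\ge3$, then $w-w(J_b)=1/\phi<1$. If $b=2$, then $H=Q_5=S_5$, and $A(H)$ properly contains $Q_{12}$. So $\rho>\rho(Q_{12})=1+\sqrt5$, and $w-w(J_2)=(\rho+2)/(\rho^2-\rho-2)<1$. Both cases contradict Lemma \ref{tail}. This proves the proposition for $t\le3$.

Suppose that $t\ge4$ and $\tau\le t-3$. Note that $\phi\eta\le(1+\theta)/(3+\theta)\le1/2$. If $\epsilon=1$, then $\tau=2b-3\ge3$, so the sum in (\ref{sum}) is at least $2$, which is impossible. Thus $\epsilon=0$. The sum is at least $1$ unless $(\tau,t)$ is $(0,4)$, $(0,5)$ or $(2,5)$. In these three cases (\ref{sum}) and (\ref{mainb}) give
\[
1-\theta<\frac{1+\theta}{3+\theta},\qquad
\theta(3+\theta)^2\le5+3\theta+\frac{1+\theta}{3+\theta}.
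\]
With $\beta=\theta(3+\theta)-2$, these read $\beta>0$ and $\beta(3+\theta)\le\beta/(3+\theta)$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem A.}
Let $A$ be extremal, and let $B=A(H)$ be given by Theorem \ref{shape}. By Propositions \ref{light}, \ref{heavy} and \ref{long}, $H$ or $H^T$ is $S_{\max(r_0,0)}$, $Q_{r_0}$ or $Q_{r_1}$. The matrices $S_0$ and $Q_{r_1}$ satisfy $h_1=h_1'$. So Lemma \ref{rigid} gives the first assertion.

(i) Here $r_0\le0$, so $S_0$ is admissible. Lemma \ref{comp} gives $1-\rho^{r_0-r}\le\delta\le1-\rho^{r_0}$, whence $r=0$.

(ii) Here $r_0=k-c\ge b^2$. If $r>r_0$, then $\nu\ge c$ and $r+\nu>k$. So $r=r_0$, and Proposition \ref{heavy} applies.

(iii) Here $r\ge r_0\ge c+3>\rho+1$, so $r\ge b^2$ by Proposition \ref{light}. Suppose $r=r_0$. Then $t-\tau=n-c\ge6$. The sum in (\ref{sum}) is at least $4-2\theta\ge\phi$ if $\tau=0$, and at least $4$ if $\tau\ge1$. Both are impossible. Hence $r>r_0$, and Propositions \ref{heavy} and \ref{long} apply. \qed

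\section{Applications}\label{s6}

\subsection{The proof of Corollary B}

Let $q=n-c\ge2$. If $q\ge T$, then $e-n\le c(c-1)$. So $\mu(n,e)\le c<\rho(P_e)$, by Lemma \ref{theta} or trivially when $e=n$.

Now let $q<T$. The parameters of $(n,e)$ are then $c$ and $t=T-q$, and $\theta<1$ because $t<2c$. By Lemma \ref{cubic}, it suffices to show that $\theta\rho^2<f(T)$. Let $H$ be extremal.

If $r\ge b^2$, then $\tau\le t-1\le T-3$, and (\ref{mainb}) gives
\[
\theta\rho^2\le f(T)-\phi-\sum_{j=\tau+3}^T\Delta_j+\epsilon\theta\le f(T)-1 .
\]
Indeed, the only possible negative term of the sum is $\Delta_3=-\theta$, and it occurs only when $\epsilon=0$.

Let $r<b^2$. We claim that $\Omega\le0$. If $\nu\le b$, this follows from Lemma \ref{walk}(ii). Otherwise $c\ge4$ by Proposition \ref{light}, so $g<(\rho+1)/2\le\nu$ and Lemma \ref{walk}(iii) applies. Since $r\ge r_0$ means $t-\tau\le q$, (\ref{main}) now gives
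\[
\theta\rho^2\le t+\theta q\le T-2+2\theta<f(T).
\]
This proves the first assertion.

Let $C$ be a $(0,1)$-matrix with $e$ ones and maximum spectral radius. It has an irreducible principal submatrix $B$ with $\rho(B)=\rho(C)>c$, so $B$ has order at least $c+1$. If $B$ had fewer than $e$ ones, we could add ones and increase its spectral radius. So $B$ contains all the ones of $C$, and it has order $c+1$ by the first assertion. Theorem A(ii) finishes the proof, because $D_{c+1,e}$ is $Q_e$ or a twin of it. \qed

\begin{rem}
The twins are missing from the uniqueness statement of Conjecture C in the arXiv version of \cite{cw}. For example,
\[
\begin{pmatrix}1&1&1\\1&1&1\\1&0&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&0&1\\1&1&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix}
\]
all have seven ones and spectral radius $1+\sqrt2$, but their traces differ. The maximum value found in \cite{cw} is not affected.
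\end{rem}

\subsection{The proof of Theorem C}

The first statement is Theorem A(i). For the second, let $A$ have the maximum spectral radius $\rho$ in $\I_0(n,n+k)$. Take $B$ and $x$ from Theorem \ref{shape}, with $x_0=1$. Put $L=1$ if there are no exceptional vertices. Let $r$ be the number of arcs of $B$ that meet neither $0$ nor an exceptional vertex. Counting arcs gives $L=n-1-k+r$. Since $x\le\one$,
\[
\rho^2=(B^2x)_0\le(n-1-L)+r+\rho^{1-L}=k+\rho^{k+2-n-r}.
\]
The spectral radius $\lambda$ of the stated rose satisfies $\lambda^2=k+\lambda^{k+2-n}$. As $\rho\ge\lambda>1$ and $k+2\le n$, we must have $r=0$. So $B$ is that rose.

In $A$, each vertex $v\ne0$ therefore has a single arc, and its head has value $\rho x_v$. This determines these arcs up to relabelling. They leave $k+1$ vertices with no incoming arc, and these vertices must receive the $k+1$ arcs leaving $0$. Hence $A$ is permutation similar to $B$. \qed

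\section{Concluding remarks}

For fixed $k$ with $c\ge5$, parts (i)--(iii) of Theorem A name the extremal matrix for every order except $c+2\le n\le c+5$ and $k-c-1\le n\le k$. For these orders, and for the remaining pairs with $c\le4$, one compares at most three spectral radii. We have not given a closed criterion for that comparison.

The zero trace problem with $e>2n-2$ is not settled here. Theorem \ref{shape}(i) applies to it, so what remains is to find versions of the estimates of Sections \ref{s4} and \ref{s5} for matrices with zero diagonal.

\end{document}
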